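\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bW}{\mathbf W}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title{Convergence versus commutativity in Poincar\'e-Dulac normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37G05, 70K45, 34C14, 34M25}
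\keywords{Poincar\'e-Dulac normal form, torus action, integrability, nilpotent Lie
algebra, formal first integrals, Gevrey series}

\begin{abstract}
By a theorem of Zung, an analytic vector field with a complete set of commuting
symmetries and common first integrals has a convergent Poincar\'e-Dulac
normalization. We show that the first integrals may be divergent series, that the
symmetries may generate any nilpotent Lie algebra, and that every non-nilpotent Lie
algebra gives a counterexample. When nothing is assumed about the brackets of the
symmetries, we determine exactly the eigenvalues for which convergence persists,
and we prove that a Gevrey normalization always exists. Its order is optimal for
diagonalizable linear parts. No Diophantine condition is used.
\end{abstract}
\maketitle

\section{Introduction}

The Poincar\'e-Dulac normalization of an analytic vector field $X$ at an equilibrium
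point may diverge, because of small divisors or because of the resonant terms
themselves. The theorems of Bruno \cite{Bruno} and Stolovitch \cite{St1,St2} exclude
divergence by a Diophantine condition together with a condition on the formal normal
form. Zung \cite{Zung1} showed that both conditions can be replaced by integrability
in the sense of Bogoyavlenskij \cite{Bogo}: in dimension $n$, it is enough that $X$
be one of $m$ independent, pairwise commuting analytic vector fields with $n-m$
independent common analytic first integrals. He later allowed these vector fields
and functions to be meromorphic \cite{Zung2}; see also the survey \cite{Zung3}. In
this paper we remove the hypothesis that the first integrals converge, and we find
out how far the hypothesis of commutativity can be removed.

A function or a vector field is called \emph{meromorphic} (resp. \emph{formal
meromorphic}) if its components are quotients of convergent (resp. formal) power
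series. A series $\sum c_ax^a$ is \emph{Gevrey of order} $s$ if
$|c_a|\le C^{|a|+1}(|a|!)^s$ for some $C$, so that order $0$ means convergence. We
write $X^s$ for the semisimple part of the linear part of $X$, and
$\gamma_1,\dots,\gamma_n$ for its eigenvalues. A \emph{normalization} is a formal
change of coordinates, tangent to the identity, after which $[X,X^s]=0$. Put
\begin{equation}
\Lambda=\Big\{a\in\bbZ^n \ :\ \sum a_j\gamma_j=0\Big\}.
\end{equation}

\begin{thm}
\label{thm:main}
Let $X$ be a germ of analytic vector field which vanishes at the origin of $\bbK^n$,
$\bbK=\bbR$ or $\bbC$. Assume that, for some $m$ with $1\le m\le n$, there are
meromorphic vector fields $X_1=X,X_2,\dots,X_m$ and formal meromorphic functions
$f_1,\dots,f_{n-m}$ such that
\begin{itemize}
\item[i)] $[X,X_i]=0$ for all $i$, and $X_1\wedge\dots\wedge X_m\neq0$;
\item[ii)] $X_i(f_j)=0$ for all $i,j$, and $df_1\wedge\dots\wedge df_{n-m}\neq0$.
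\end{itemize}
Then $X$ has a convergent normalization over $\bbK$ in each of the following cases:
\begin{itemize}
\item[a)] $X_1,\dots,X_m$ generate a nilpotent Lie algebra (this is automatic if
$m\le2$);
\item[b)] $\Lambda$ contains no nonzero vector with nonnegative entries;
\item[c)] $\Lambda$ has rank at most $1$;
\item[d)] $m=n$ and $X$ is formally conjugate to $X^s$.
\end{itemize}
If $m\ge3$, then i) and ii) alone imply that $X$ has a normalization which is Gevrey
of order $(2p-1)(m-2)$, where $p$ is the size of the largest Jordan block of the
linear part of $X$. For a diagonalizable linear part this order is $m-2$.
\end{thm}

Our second theorem shows that the class of Lie algebras, the set of eigenvalues and
the order $m-2$ are all the best possible.

\begin{thm}
\label{thm:sharp}
Let $\bbK=\bbC$.
\begin{itemize}
\item[1)] For every finite-dimensional non-nilpotent Lie algebra $\fg$, there are
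analytic vector fields satisfying i), with $m=n=\dim\fg+1$, such that
$X_2,\dots,X_m$ form a basis of a Lie algebra isomorphic to $\fg$ and $X$ has no
convergent normalization.
\item[2)] For every $(\gamma_1,\dots,\gamma_n)\ne0$ for which both b) and c) fail,
there is a polynomial vector field with linear part $\sum\gamma_jx_j\pa/\pa x_j$
which satisfies i) with $m=n$ and has no convergent normalization.
\item[3)] For every $m\ge3$ there are analytic $X_1,\dots,X_m,f_1$ in
$(\bbC^{m+1},0)$, satisfying i) and ii), such that $X$ has a diagonal linear part
and no normalization of Gevrey order less than $m-2$.
\end{itemize}
\end{thm}

{\it Remarks.}

1. The theorems of \cite{Zung1,Zung2} are the part of case a) in which the Lie
algebra is abelian and the $f_j$ converge. Stolovitch \cite{St1,St2} also needs only
formal information about first integrals. His vector fields commute, their normal
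forms lie in the module generated by a Diophantine algebra of diagonal linear vector
fields, and their lowest order parts are independent. None of this is required here.

2. The simplest instance of Theorem \ref{thm:sharp} is
\[
X=x^2\frac{\pa}{\pa x}+y\frac{\pa}{\pa y}+xy\frac{\pa}{\pa z},\qquad
X_2=\frac{\pa}{\pa z},\qquad X_3=y\frac{\pa}{\pa y}+z\frac{\pa}{\pa z}.
\]
So ``nilpotent'' cannot be replaced by ``solvable'', already in dimension $3$. For
dimension $2$ see Bruno and Walcher \cite{BrWa}.

3. Earlier criteria based on symmetries ask for an analytic symmetry with a special
linear part, or compare the dimensions of the analytic and formal centralizers; see
\cite{BCGM,CiWa}. By case d), a vector field which is formally conjugate to $X^s$ is
analytically linearizable if and only if it commutes with some meromorphic frame.
For nonresonant distinct eigenvalues and analytic symmetries this is in \cite{CiWa}.

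4. Gevrey estimates for normalizations are known under a Diophantine condition of
Siegel type, with an order which depends on the Diophantine exponent \cite{IoLo}. In
Theorem \ref{thm:main} the eigenvalues are arbitrary.

5. Two questions are left open: whether d) holds for $m<n$, and what the optimal
Gevrey order is when $p>1$.

\medskip

As in \cite{Zung1}, the central object is the formal torus action attached to $X$.
In Section \ref{section:torus} we associate linear operators $D_k$ to a family of
symmetries whose span contains the generators of this action, and we state a
convergence criterion in terms of their characteristic polynomials. The criterion is
proved in Section \ref{section:estimates}. In Section \ref{section:proof} we deduce
from it Theorem \ref{thm:main}, as well as a necessary and sufficient condition for
convergence (Proposition \ref{prop:iff}). Theorem \ref{thm:sharp} is proved in
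Section \ref{section:divergent}.

\section{Symmetries and the formal torus action}
\label{section:torus}

Recall that $X$, as a derivation of formal power series, has a unique Jordan
decomposition $X=X^S+X^N$. New coordinates $\Phi(x)=x+\dots$ normalize $X$ if and
only if they linearize $X^S$, that is, $X^S(\Phi)=X^s\circ\Phi$. This equation is
linear in $\Phi$, and it has real coefficients if $X$ is real. In that case we may
replace the Taylor coefficients of a complex solution by their real parts. Since
each Gevrey class is stable under products, derivatives, composition and inversion
of formal diffeomorphisms, it is enough to treat $\bbK=\bbC$. We also assume
$X^s\ne0$, since otherwise $X$ is already in normal form.

Take linear coordinates in which the linear part of $X$ is in Jordan form, and put
$\theta_j=x_j\pa/\pa x_j$. Let $\omega_1,\dots,\omega_r$ be a $\bbZ$-basis of the
group $\sum\bbZ\gamma_j$, so that $r=n-\operatorname{rank}\Lambda$. Write
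$\gamma_j=\sum_k\rho^k_j\omega_k$ with
$\rho_j=(\rho_j^1,\dots,\rho_j^r)\in\bbZ^r$, and define
\begin{equation}
Z_k=\sum_{j=1}^n\rho^k_j\theta_j\qquad(k=1,\dots,r).
\end{equation}
Then $X^s=\sum\omega_kZ_k$, and the $\sqrt{-1}Z_k$ generate a torus action. For
$a\in\bbZ^n$, we say that $x^a$ and $x^a\theta_i$ have \emph{weight}
$\alpha=\sum a_j\rho_j\in\bbZ^r$. On terms of weight $\alpha$, the Lie derivative
$\cL_{Z_k}$ is multiplication by $\alpha_k$, and $\cL_{X^s}$ is multiplication by
$\langle\alpha,\omega\rangle$, which vanishes only for $\alpha=0$. Thus $X$ is in
normal form if and only if it has weight $0$. Two normalizations differ by a formal
diffeomorphism which preserves $X^s$. Its $j$-th component has weight $\rho_j$, so
it preserves each $Z_k$. The $Z_k$, written in any normalizing coordinates, are
therefore well-defined formal vector fields attached to $X$.

A \emph{grading} is a choice of positive integers $w_1,\dots,w_n$. If $F$ is a
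formal meromorphic function or vector field, we denote by $F^\eps$ its pull-back by
$x\mapsto(\eps^{w_1}x_1,\dots,\eps^{w_n}x_n)$. This is a series
$\sum_{l\ge l_0}\eps^lF_l$ whose coefficients are rational in $x$; we say that $F_l$
has \emph{degree} $l$. The nilpotent linear part of $X$ is a combination of terms
$x_{i+1}\pa/\pa x_i$. The \emph{Jordan grading} gives the values $p,p+1,\dots$ to
the successive coordinates of each Jordan block. For this grading $p\le w_j\le2p-1$,
so every nonlinear monomial vector field has positive degree, and
\begin{equation}
\label{eqn:jordan}
X^\eps=X^s+O(\eps).
\end{equation}

We will use the fact that a nonzero polynomial has no zero near a suitable real
torus $\{|x_j|=R_j,\ j=1,\dots,n\}$: it suffices to choose the $R_j>0$ so that one
monomial dominates the sum of the others. The next lemma is known \cite{Zung2}; we
include a short proof.

\begin{lem}
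\label{lem:conservation}
Let $X$ be in formal normal form, and let $F$ be a formal meromorphic function or
vector field with $\cL_XF=0$. Then $\cL_{Z_k}F=0$ for all $k$.
\end{lem}

{\it Proof}. Put $G=\cL_{Z_k}F$, so that $\cL_XG=0$. Suppose that $G\neq0$, and let
$G_l=\cL_{Z_k}F_l$ be its first nonzero coefficient in the Jordan grading. Expand
$F_l$ in a Laurent series near a real torus which avoids its poles. Then $G_l$ has
no term of weight $0$. But $\cL_{X^s}G_l=0$ by (\ref{eqn:jordan}), so all its terms
have weight $0$, a contradiction. $\diamondsuit$

\medskip

Spans and linear independence will be understood over the field $\cF$ of formal
meromorphic functions. A \emph{symmetry} is a meromorphic vector field which
commutes with $X$. We say that independent symmetries $Y_1,\dots,Y_m$ \emph{cover
the torus} if, in normalizing coordinates,
\begin{equation}
Z_k=\sum_{j=1}^mb_{kj}Y_j,\qquad b_{kj}\in\cF,\quad k=1,\dots,r .
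\end{equation}
For such a family, define $\cF$-linear operators on formal meromorphic vector
fields, and their characteristic polynomials, by
\begin{equation}
D_kU=\sum_jU(b_{kj})\,Y_j,\qquad \chi_k(t)=\det(t+D_k)\in\cF[t].
\end{equation}
The Leibniz rule gives, for every $U$,
\begin{equation}
\label{eqn:key}
\sum_jb_{kj}[Y_j,U]=[Z_k,U]+D_kU .
\end{equation}
If $U$ has weight $\alpha$, the right-hand side is $(\alpha_k+D_k)U$. So $U$ can be
recovered from its brackets with the $Y_j$ by dividing by $\chi_k(\alpha_k)$,
instead of the small divisor $\langle\alpha,\omega\rangle$.

Fix normalizing coordinates and a grading. Let $\chi^0_k(t)\in\bbC(x)[t]$ be the
coefficient of the lowest power of $\eps$ which occurs in $\chi_k^\eps(t)$, and put
\begin{equation}
s_k=n-\deg_t\chi_k^0 .
\end{equation}
Note that $s_k=0$ if $\chi_k^\eps$ does not depend on $\eps$, and that $s_k\le d$ if
$\chi_k$ is divisible by $t^{n-d}$.

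\begin{prop}
\label{prop:criterion}
Let $Y_1,\dots,Y_m$ cover the torus. Fix normalizing coordinates, a grading for
which $X^\eps$ contains no negative power of $\eps$ in these coordinates, and an
integer $s\ge\max_ks_k$. Assume one of the following:
\begin{itemize}
\item[(A)] all the $D_k$ are nilpotent;
\item[(B)] $\sum w_j\theta_j$ is a combination of the $Z_k$ with constant
coefficients;
\item[(C)] $X$ is formally conjugate to $X^s$;
\item[(D)] the grading is the Jordan grading, and $s\ge1$.
\end{itemize}
Then $X$ has a normalization which is Gevrey of order $s\max_jw_j$.
\end{prop}

\section{Estimates for the normalization}
\label{section:estimates}

{\it Proof of Proposition \ref{prop:criterion}}. We use an iteration of Bruno's type
\cite{Bruno}, which almost doubles the order at each step. The ideas of combining
the homological equations of several vector fields by Cramer's rule, and of
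estimating Laurent series on a real torus, come from Stolovitch \cite{St1,St2}. In
his situation the operators $D_k$ have square zero.

\subsection*{Preparation}
Components of vector fields are taken in the frame $(\theta_i)$. Let $o_j$ be the
lowest exponent of $\eps$ in $Y_j^\eps$, in the fixed normalizing coordinates. In
every system of coordinates used below, we represent our data by the tuple
\begin{equation}
\label{eqn:tuple}
(X^\eps,\ \eps^{-o_1}Y_1^\eps,\ \dots,\ \eps^{-o_m}Y_m^\eps),
\end{equation}
whose entries are numbered from $0$ to $m$. Let $\hat\bY$ be this tuple in the fixed
normalizing coordinates. It is a power series in $\eps$, and it has weight $0$ by
Lemma \ref{lem:conservation}.

Choose $m$ rows on which the matrix of $Y_1,\dots,Y_m$ has a nonzero minor in these
coordinates. For any tuple $\bN=(N_0,\dots,N_m)$, let $\Delta$ be the corresponding
minor of $N_1,\dots,N_m$, and let $\beta_{kj}$ be the same minor with $N_j$ replaced
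by $Z_k$. Put
\[
E_kU=\sum_{j=1}^m\big(\Delta\,U(\beta_{kj})-\beta_{kj}\,U(\Delta)\big)N_j,\qquad
P_k(t)=\det(t\Delta^2+E_k).
\]
The entries of $E_k$ and the coefficients of $P_k$ are fixed polynomials in the
components of $\bN$ and their first derivatives along the $\theta_i$. If $\bN$
represents our data in some normalizing coordinates, then
$\Delta Z_k=\sum\beta_{kj}N_j$ by Cramer's rule, $E_k=\Delta^2D_k^\eps$, and
(\ref{eqn:key}) becomes
\begin{equation}
\label{eqn:key2}
(\alpha_k\Delta^2+E_k)U=\Delta\sum_{j=1}^m\beta_{kj}[N_j,U]
\qquad\text{for $U$ of weight $\alpha$.}
\end{equation}
For $\bN=\hat\bY$ we have
\[
P_k(t)=\Delta^{2n}\chi_k^\eps(t)=\eps^{c_k}\big(P_k^0(t)+O(\eps)\big),\qquad
\deg_tP_k^0=n-s_k,
\]
for some integers $c_k\ge0$. Put $c=\max c_k$.

Let $h$ be an analytic common denominator of the $Y_j$, and let $h_0$ be its part of
lowest degree in the fixed normalizing coordinates. After multiplying the
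coordinates by constants, we can find $\sigma_0\in(0,1)$ such that $h_0$ and the
leading coefficients of the $P_k^0$ have no zero near
\[
\Omega=\{e^{-\sigma_0}\le|x_j|\le e^{\sigma_0},\ j=1,\dots,n\}.
\]
The coefficients of all the series in $\eps$ considered below are then holomorphic
near $\Omega$, and we expand them in Laurent series. For
$F=\sum F_{l,a}\eps^lx^a$ (with $l\ge0$, $a\in\bbZ^n$), $0<\sigma\le\sigma_0$ and
$0<\eta<1$, put
\[
\|F\|_{\sigma,\eta}=\sum_{l,a}|F_{l,a}|\,\eta^le^{\sigma(|a_1|+\dots+|a_n|)},\qquad
\|F\|'_{\sigma,\eta}=\|F\|_{\sigma,\eta}+\sum_i\|\theta_iF\|_{\sigma,\eta}.
\]
For vector fields and tuples we add the norms of the components. The norm
$\|\cdot\|$ is submultiplicative and does not increase under truncation. It
satisfies $\|F\|=\sum_\alpha\|F_\alpha\|$, where $F_\alpha$ now denotes the part of
weight $\alpha$. For $0<\delta<\sigma$ we have
$\|\theta_iF\|_{\sigma-\delta,\eta}\le(e\delta)^{-1}\|F\|_{\sigma,\eta}$. Using this
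$l$ times with $\delta/l$, we get, for a function or a vector field $F$,
\[
\frac1{l!}\|\cL_V^lF\|_{\sigma-\delta,\eta}\le
\big(2\|V\|_{\sigma,\eta}/\delta\big)^l\,\|F\|_{\sigma,\eta}.
\]
Consequently
\begin{equation}
\label{eqn:lie}
\|e^{-\cL_V}F-F\|_{\sigma-\delta,\eta}\le
4\delta^{-1}\|V\|_{\sigma,\eta}\|F\|_{\sigma,\eta}
\qquad\text{if }\ \|V\|_{\sigma,\eta}\le\delta/4 .
\end{equation}

The leading coefficient of $P_k^0$ has an inverse of finite norm. So there are
constants $A\ge0$ and $C$ such that
\begin{equation}
\label{eqn:inverse}
\|1/P_k^0(t)\|_{\sigma_0,\eta}\le C|t|^{s_k-n}\qquad
\text{for all $k$ and all $t\in\bbZ$ with $|t|>A$.}
\end{equation}
In case (A), $P_k^0$ is a multiple of $t^n$, and we take $A=0$.

Now fix an integer $q_0>\max w_j$ with $\sqrt{q_0}\ge6c+4$. In case (B), the degree
of a monomial is a linear function of its weight $\alpha$, and we take $q_0$ so
large that degree $\ge q_0$ implies $|\alpha|:=\max_k|\alpha_k|>A$. Put
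\[
q_{\nu+1}=2q_\nu-c,\qquad\text{so that}\qquad
\tfrac32q_\nu\le q_{\nu+1}\le2q_\nu .
\]

\subsection*{The formal iteration}
Let $\fn_q$ be the Lie algebra of the series $\sum_{l\ge q}\eps^lU_l$, where $U_l$
is a polynomial vector field of degree $l$ for the grading. If $U\in\fn_{q_0}$, then
$e^{\cL_U}$ is, for $\eps=1$, the pull-back by a formal diffeomorphism tangent to
the identity, and it transforms the tuples (\ref{eqn:tuple}) accordingly.

A sufficiently long Taylor polynomial of the fixed normalization gives analytic
coordinates in which the tuple (\ref{eqn:tuple}) is $\bY_0=e^{\cL_U}\hat\bY$ with
$U\in\fn_{q_0}$. In these coordinates the lowest part of $h$ is still $h_0$. Hence
$\bY_0$ is holomorphic in $(\eps,x)$ near $\{0\}\times\Omega$, and
$\|\bY_0\|'_{\sigma_0,\eta}<\infty$ for small $\eta$.

Suppose that we have $\bY_\nu=e^{\cL_U}\bN$, where $U\in\fn_q$, $q=q_\nu$, and $\bN$
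has weight $0$. Let $\bar U$ be the part of weight $0$ of $U$. By the
Campbell-Hausdorff formula, $e^{\cL_U}=e^{\cL_{U'}}e^{\cL_{\bar U}}$ with
$U'-(U-\bar U)\in\fn_{2q}$. Replacing $(U,\bN)$ by $(U',e^{\cL_{\bar U}}\bN)$, we
may assume that $\bar U\in\fn_{2q}$. Let $V_\nu$ be the sum of the terms of $U$ of
degree less than $q_{\nu+1}$, and define
\[
\bY_{\nu+1}=e^{-\cL_{V_\nu}}\bY_\nu .
\]
By the same formula $\bY_{\nu+1}=e^{\cL_{U''}}\bN$ with $U''\in\fn_{q_{\nu+1}}$, so
the construction goes on. We write $\bY_\nu=\bY_0+\eps^{c+1}\bW_\nu$.

Let $\bM$ be the part of weight $0$ of $\bY_\nu$, and put $\bR=\bY_\nu-\bM$. From
$\bY_\nu\equiv\bN+[U,\bN]$ modulo $\eps^{2q}$ we get $\bR=O(\eps^q)$ and
\begin{equation}
\label{eqn:homological}
\bM\equiv\bN,\qquad [N_j,U_\alpha]\equiv-R_{j,\alpha}\pmod{\eps^{2q}}
\qquad(0\le j\le m,\ \alpha\ne0).
\end{equation}
The tuple $\bN$ represents our data in some normalizing coordinates, so it satisfies
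(\ref{eqn:key2}). From now on, $C$ denotes constants which may depend on $\bY_0$,
but not on $\nu$, $\alpha$, $\sigma$ or $\eta$.

\begin{lem}
\label{lem:step}
There is $\lambda_*\in(0,1)$ with the following property. Let $q=q_\nu$,
$\sigma\le\sigma_0$ and $\eta=\lambda q^{-s}$ with $0<\lambda\le\lambda_*$. If
$\|\bW_\nu\|'_{\sigma,\eta}\le1$, then
$\|V_\nu\|_{\sigma,\eta}\le Cq^n\eta^{-c}$.
\end{lem}

{\it Proof}. We write $V=V_\nu$ and omit the indices of the norms. Since
$\|\bY_\nu\|'\le C$, it suffices to show that
$\|V_\alpha\|\le Cq^n\eta^{-c}\|\bR_\alpha\|$ for each weight $\alpha$ occurring in
$V$. These weights satisfy $0<|\alpha|\le Cq$. The norm of $V_\alpha$ is finite
because $V$ is a polynomial.

Suppose first that $|\alpha|>A$, and choose $k$ with $|\alpha_k|=|\alpha|$. Evaluate
$\Delta,\beta_{kj},E_k,P_k$ on $\bM$. The part of weight $0$ of $\bY_0$ is a fixed
convergent series congruent to $\hat\bY$ modulo $\eps^{c+1}$, and $\bM$ differs from
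it by $\eps^{c+1}$ times a tuple with $\|\cdot\|'\le1$. Therefore
\[
P_k(t)=\eps^{c_k}\big(P_k^0(t)+\eps P_k^1(t)\big),\qquad
\|P_k^1(t)\|\le C|t|^n\quad\text{for }|t|\ge1 .
\]
Apply (\ref{eqn:key2}) to $U_\alpha$, use (\ref{eqn:homological}), multiply by the
adjugate matrix of $\alpha_k\Delta^2+E_k$, and divide by $\eps^{c_k}$. We obtain
\[
\big(P_k^0(\alpha_k)+\eps P_k^1(\alpha_k)\big)V_\alpha\equiv F\pmod{\eps^{2q-c}},
\]
where
\[
F=-\eps^{-c_k}\operatorname{adj}(\alpha_k\Delta^2+E_k)\,
\Delta\sum_{j=1}^m\beta_{kj}R_{j,\alpha},\qquad
\|F\|\le Cq^{n}\eta^{-c}\|\bR_\alpha\| .
\]
So $V_\alpha$ is a truncation of
$\big(F-\eps P_k^1(\alpha_k)V_\alpha\big)/P_k^0(\alpha_k)$. By (\ref{eqn:inverse}),
\[
\|V_\alpha\|\le C\|F\|+C\eta|\alpha|^{s_k}\|V_\alpha\|
\le C\|F\|+C\lambda\|V_\alpha\| .
\]
This gives the required bound if $\lambda_*$ is small.

There remain the finitely many weights with $0<|\alpha|\le A$. They do not occur in
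cases (A) and (B). In cases (C) and (D) we use (\ref{eqn:homological}) with $j=0$:
\[
\langle\alpha,\omega\rangle V_\alpha\equiv-R_{0,\alpha}-[B,V_\alpha]
\pmod{\eps^{2q-c}},
\]
where $B$ is the sum of the terms of degree less than $2q$ in $M_0-X^s$. In case (C)
we have $X=X^S$, so every normal form is linear and $B=0$. In case (D) we have
$\|B\|\le C\eta$ by (\ref{eqn:jordan}). All the exponents occurring in the
polynomials $B$ and $V_\alpha$ are $O(q)$, so
$\|[B,V_\alpha]\|\le Cq\eta\|V_\alpha\|\le C\lambda\|V_\alpha\|$, because $s\ge1$.
The finitely many numbers $\langle\alpha,\omega\rangle$ are nonzero. Hence
$\|V_\alpha\|\le C\|\bR_\alpha\|$ if $\lambda_*$ is small. $\diamondsuit$

\subsection*{End of the proof}
For $\lambda_0\le\lambda_*$, put
\[
\delta_\nu=\frac{\sigma_0}{12q_\nu},\qquad \sigma_{\nu+1}=\sigma_\nu-2\delta_\nu,
\qquad \lambda_{\nu+1}=\lambda_\nu^{1+1/\sqrt{q_\nu}},\qquad
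\eta_\nu=\lambda_\nu q_\nu^{-s}.
\]
As $q_\nu$ grows geometrically, $\sigma_\nu\ge\sigma_0/2$ and $\lambda_\nu$
decreases to a limit $\lambda_\infty>0$. We show by induction that, if $\lambda_0$
is small enough,
\begin{equation}
\label{eqn:induction}
\|\bW_\nu\|'_{\sigma_\nu,\eta_\nu}\le1-2^{-\nu}.
\end{equation}
This holds for $\nu=0$, since $\bW_0=0$. Assume it for $\nu$, and put $q=q_\nu$. We
have $V_\nu=O(\eps^q)$ and $(\eta_{\nu+1}/\eta_\nu)^q\le\lambda_\nu^{\sqrt q}$. So
Lemma \ref{lem:step} gives
$\|V_\nu\|_{\sigma_\nu,\eta_{\nu+1}}\le Cq^n\eta_\nu^{-c}\lambda_\nu^{\sqrt q}$.
Since $\eta_{\nu+1}\ge\lambda_\nu^2(2q)^{-s}$, it follows that
\[
\kappa_\nu:=\delta_\nu^{-2}\,\eta_{\nu+1}^{-c-1}\,
\|V_\nu\|_{\sigma_\nu,\eta_{\nu+1}}
\le Cq^{L}\lambda_\nu^{\sqrt q-3c-2}\le Cq^L\lambda_0^{\sqrt q/2},
\]
where $L=n+2+s(2c+1)$. Now $\sup_\nu2^\nu q_\nu^L\lambda_0^{\sqrt{q_\nu}/2}$ tends
to $0$ with $\lambda_0$. So a choice of $\lambda_0$ independent of $\nu$ makes
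$2^\nu\kappa_\nu$ as small as we wish. Then (\ref{eqn:lie}) applies with
$\delta=\delta_\nu$. After a division by $\eps^{c+1}$ and one more derivative, it
gives
\[
\|\bW_{\nu+1}-\bW_\nu\|'_{\sigma_{\nu+1},\eta_{\nu+1}}\le C\kappa_\nu\le2^{-\nu-1}.
\]
This proves (\ref{eqn:induction}).

Finally, let $\psi_0=(x_1,\dots,x_n)$ and $\psi_{\nu+1}=e^{-\cL_{V_\nu}}\psi_\nu$.
By (\ref{eqn:lie}),
\[
\|\psi_\nu\|_{\sigma_\nu,\eta_\nu}\le C\prod_{i<\nu}(1+4\kappa_i)\le C .
\]
The $\psi_\nu$ have a formal limit $\psi$, with $\psi\equiv\psi_\nu$ modulo
$\eps^{q_\nu}$. Since $\lim\bY_\nu$ has weight $0$, the pull-back by
$\psi|_{\eps=1}$ puts $X$ in normal form. If $q_{\nu-1}\le l<q_\nu$, the coefficient
of $\eps^lx^a$ in a component of $\psi$ has modulus at most
\[
C\eta_\nu^{-l}\le C\big(\lambda_\infty^{-1}(2l)^s\big)^l .
\]
In the $i$-th component, $x^a$ occurs only with
$l=\sum w_ja_j-w_i\le|a|\max w_j$. Hence $\psi|_{\eps=1}$ is Gevrey of order
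$s\max w_j$. Proposition \ref{prop:criterion} is proved. $\diamondsuit$

\section{Vector fields with non-commuting symmetries}
\label{section:proof}

We begin with a characterization in which first integrals do not appear.

\begin{prop}
\label{prop:iff}
A germ of holomorphic vector field $X$ with $X(0)=0$ has a convergent normalization
if and only if $Z_1,\dots,Z_r$ lie in the span of a nilpotent Lie algebra of
symmetries of $X$.
\end{prop}

{\it Proof}. If a normalization converges, the $Z_k$ are themselves commuting
symmetries. Conversely, let $\fg$ be such a Lie algebra. Choose
$Y_1,\dots,Y_m\in\fg$ forming a basis of its span; they cover the torus. By Lemma
\ref{lem:conservation} and (\ref{eqn:key}),
\[
D_kW=\sum_jb_{kj}[Y_j,W]\qquad\text{for all } W\in\fg .
\]
So $D_k$ maps the span of each term of the lower central series of $\fg$ into the
span of the next term. Its image lies in the span of $\fg$, hence it is nilpotent.
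Apply Proposition \ref{prop:criterion}, case (A), with the Jordan grading and $s=0$.
$\diamondsuit$

\begin{lem}
\label{lem:lax}
If $X$ has $n$ independent symmetries $X_1,\dots,X_n$, then there is a family which
covers the torus and whose polynomials $\chi_k$ have constant coefficients.
\end{lem}

{\it Proof}. Let $\cK$ be the field of meromorphic first integrals of $X$. It is
stable under the $X_i$, and the symmetries are exactly the combinations
$\sum a_iX_i$ with $a_i\in\cK$. Let $\cV$ be the $\cK$-vector space of the
symmetries which annihilate $\cK$. It is defined by the linear equations
$\sum a_iX_i(g)=0$, $g\in\cK$, whose coefficients lie in $\cK$. A $\cK$-basis
$Y_1,\dots,Y_d$ of $\cV$ is therefore also a basis of the space of solutions over
$\cF$. By Lemma \ref{lem:conservation} the $Z_k$ are such solutions, so
$Y_1,\dots,Y_d$ cover the torus.

Fix $k$, write $Z_k=\sum b_jY_j$, and let $B$ be the matrix with entries
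$B_{ij}=Y_i(b_j)$. Then $\chi_k(t)=t^{n-d}\det(t+B)$. Let $W$ be one of
$X_1,\dots,X_n$. Since $[W,\cV]\subset\cV$, we have $[W,Y_i]=\sum_jG_{ij}Y_j$ with
$G_{ij}\in\cK$. The relation $[W,Z_k]=0$ reads $W(b_j)=-\sum_lb_lG_{lj}$. As the
$Y_i$ annihilate the entries of $G$, we get
\[
W(B_{ij})=[W,Y_i](b_j)+Y_i(W(b_j))=(GB-BG)_{ij}.
\]
By this Lax equation, $W$ annihilates $\det(t+B)$. Since the $X_i$ form a frame, the
coefficients of $\chi_k$ are constant. $\diamondsuit$

\medskip

{\it Proof of Theorem \ref{thm:main}}. By ii), the common kernel of the $df_j$ is
the span of $X_1,\dots,X_m$. By Lemma \ref{lem:conservation} it contains the $Z_k$.
So $X_1,\dots,X_m$ cover the torus; this is our only use of the first integrals.
Note also that, by (\ref{eqn:key}) and Lemma \ref{lem:conservation},
\begin{equation}
\label{eqn:kernel}
D_kX=0,\qquad D_kZ_l=0\qquad\text{for all }k,l .
\end{equation}

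Case a) follows from Proposition \ref{prop:iff}.

In case b), no nontrivial combination of $\rho_1,\dots,\rho_n\in\bbZ^r$ with
nonnegative rational coefficients vanishes, so their convex hull does not contain
$0$. Hence there is $\ell\in\bbZ^r$ such that all the integers
$w_j=\langle\ell,\rho_j\rangle$ are positive. For this grading
$\sum w_j\theta_j=\sum\ell_kZ_k$. In normalizing coordinates this vector field
commutes with the $X_i$, so $X^\eps$ and the $\chi_k^\eps$ do not depend on $\eps$.
Proposition \ref{prop:criterion}, case (B), applies with $s=0$.

In case d), take the family given by Lemma \ref{lem:lax} and the Jordan grading.
Proposition \ref{prop:criterion}, case (C), applies with $s=0$.

In case c) we may assume that $r=n-1$, because $\Lambda=0$ falls under b). Then
$m\ge n-1$. If $X,Z_1,\dots,Z_r$ have the same span as $X_1,\dots,X_m$, then
$D_k^2=0$ by (\ref{eqn:kernel}), and case (A) applies with $s=0$. Otherwise $m=n$
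and $X=\sum a_kZ_k$ with $a_k\in\cF$. The relations
$0=[X_i,X]=\sum_kX_i(a_k)Z_k$ show that the $a_k$ are constant. So the normal form
of $X$ is $X^s$, and we are in case d).

It remains to prove the Gevrey estimate for $m\ge3$. If all the $Z_k$ lie in the
span of $X$, there is a convergent normalization by Proposition \ref{prop:iff}.
Otherwise, by (\ref{eqn:kernel}), each $D_k$ vanishes on a subspace of dimension at
least $2$ of the span of $X_1,\dots,X_m$. This span contains the image of $D_k$, so
$D_k^2$ has rank at most $m-2$. Hence $\chi_k$ is divisible by $t^{n-m+2}$, and
$s_k\le m-2$. Apply Proposition \ref{prop:criterion}, case (D), with $s=m-2$.
$\diamondsuit$

\medskip

{\it Remark}. When $m=n$, Lemma \ref{lem:lax} allows us to take $s=1$, and the
Gevrey order improves to $2p-1$.

Non-commuting symmetries arise naturally from geometric structures, as in the
following application.

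\begin{cor}
An analytic vector field $X$ which is formally conjugate to $X^s$ is analytically
linearizable if and only if it preserves a meromorphic affine connection.
\end{cor}

{\it Proof}. A linear vector field preserves the standard flat connection.
Conversely, lift $X$ to the vector field $\tilde X$ given by $\dot x=X(x)$,
$\dot g=DX(x)g$, where $g$ is an $n\times n$ matrix. A formal linearization $\psi$
of $X$ lifts to the formal linearization $(\psi(x),D\psi(x)g)$ of $\tilde X$ at
$(0,0)$, and the linear part of $\tilde X$ is semisimple. On the frame bundle
$\{\det g\ne0\}$, $\tilde X$ commutes with the $n^2$ fundamental vertical vector
fields and with the $n$ standard horizontal vector fields of the connection. These
are independent and meromorphic at $(0,0)$. By case d), $\tilde X$ has analytic
linearizing coordinates. The first $n$ of them, restricted to the invariant subspace
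$\{g=0\}$, linearize $X$. $\diamondsuit$

\section{The divergent case}
\label{section:divergent}

If $X$ has a normalization which is Gevrey of order $s\ge0$, then $X^S$ is Gevrey of
order $s$. To prove Theorem \ref{thm:sharp} it is therefore enough to compute $X^S$.
Parts 1) and 2) rest on Euler's divergent series.

\begin{lem}
\label{lem:euler}
Let $S$ be a diagonal linear vector field, let $N$ and $E\ne0$ be analytic vector
fields with $N=O(|x|^2)$ and $E(0)=0$, and let $u\neq0$ be an analytic function with
$u(0)=0$. Assume that, for a constant $\mu\ne0$,
\[
[S,N]=[N,E]=0,\quad [S,E]=\mu E,\quad S(u)=E(u)=0,\quad N(u)=u^2 .
\]
Then $X=S+N+uE$ has no convergent normalization.
\end{lem}

{\it Proof}. For a formal series $\varphi(u)$ we have
$[X,S+\varphi E]=(u^2\varphi'+\mu\varphi-\mu u)E$. This vanishes for
\[
\varphi(u)=\sum_{l\ge0}l!\,(-\mu)^{-l}u^{l+1}.
\]
The vector field $S+\varphi E=e^{-\cL_{\varphi E/\mu}}S$ is formally conjugate to
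$S$, commutes with $X$, and has the same linear part as $X$. By the uniqueness of
the Jordan decomposition it is equal to $X^S$. It diverges because $\varphi$ does.
$\diamondsuit$

\medskip

{\it Proof of Theorem \ref{thm:sharp}}. 1) By Engel's theorem, some operator
$\operatorname{ad}\xi$, $\xi\in\fg$, has a nonzero eigenvalue. So a complex Lie
group with Lie algebra $\fg$ carries nonzero right-invariant vector fields $S,E$
with $[S,E]=E$. Let $X_2,\dots,X_m$ be a basis of the left-invariant vector fields.
They commute with $S$ and $E$. Near the identity, choose coordinates $(\tau,v)$ in
which $S=\pa/\pa\tau$. The coefficients of the $X_j$ and of $e^{-\tau}E$ depend only
on $v$. After the substitution $y=e^\tau$, all these vector fields extend
holomorphically to $y\in\bbC$, $v$ near $0$, with the same brackets. Moreover
$S=y\pa/\pa y$, the vector field $E$ is divisible by $y$, and the $X_j$ are
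independent for $y\ne0$. Add a variable $u$, and put
\[
X=S+u^2\pa/\pa u+uE .
\]
Condition i) holds at the point $(u,y,v)=0$, and Lemma \ref{lem:euler} applies.

\smallskip

2) Choose a nonzero $a\in\Lambda$ with nonnegative entries, a vector $b\in\Lambda$
independent of $a$, and an index $i$ with $\gamma_i\ne0$. Put $u=x^a$, $v=x^b$ and
$y=x_i$. The exponents of these three monomials are linearly independent. So there
are diagonal linear vector fields $R$ and $P$ with
\[
R(u)=u,\quad R(v)=R(y)=0,\qquad P(u)=0,\quad P(v)=v,\quad P(y)=y .
\]
Lemma \ref{lem:euler} applies with $S=\sum\gamma_j\theta_j$, $N=uR$, $E=yP$ and
$\mu=\gamma_i$. The polynomial vector field $X=S+uR+uyP$ commutes with $X_2=vP$. It
also commutes with a basis $X_3,\dots,X_n$ of the space of diagonal linear vector
fields which annihilate $u$ and $y$. Since $X(u)=u^2$, $X_2(u)=0$ and $X_2(y)=vy$,
these $n$ vector fields are independent.

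\smallskip

3) Put $d=m-2$. We first construct a holomorphic function $H$ on the disc
$|\tau-1|<1$, a real number $\vartheta\in[0.9,1.1]$, and fractions
$\tau_j=a_j/b_j\in[0.8,1.1]$, $j\ge1$, with strictly increasing positive
denominators, such that
\begin{equation}
\label{eqn:H}
H(\tau_j)=b_j^{-d},\qquad 0<|\tau_j-\vartheta|\le2b_j^{-d}.
\end{equation}
Start with $H_0=\tau-1$. We construct real polynomials $H_j$ with
$H_j(\tau_i)=b_i^{-d}$ for $i\le j$ and $|H_j-H_{j-1}|\le2^{-j}/10$ on the disc.
Such an $H_j$ has a zero $\vartheta_j\in[0.9,1.1]$, which is different from
$\tau_1,\dots,\tau_j$. Take $b_{j+1}$ large,
$a_{j+1}=\lfloor b_{j+1}\vartheta_j\rfloor$, and
\[
H_{j+1}(\tau)=H_j(\tau)+\big(b_{j+1}^{-d}-H_j(\tau_{j+1})\big)
\prod_{i\le j}\frac{\tau-\tau_i}{\tau_{j+1}-\tau_i}.
\]
The correction tends to $0$ as $b_{j+1}\to\infty$, so the induction goes on. The
limit $H$ satisfies $|H-(\tau-1)|\le1/10$ on the disc. Hence it has a zero
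$\vartheta\in[0.9,1.1]$, and $H'\ge1/2$ on $[1/2,3/2]$ by Cauchy's inequality. This
gives (\ref{eqn:H}).

Let $(t,y_1,y_2,z)$, with $z\in\bbC^d$, be coordinates in $\bbC^{m+1}$. Put
\[
t_j=\tau_j-\vartheta,\qquad h(t)=H(\vartheta+t),\qquad u_j=y_1^{a_j}y_2^{b_j}.
\]
Let $G(t)$ be the companion matrix of the polynomial $\xi^d-h(t)$. By
(\ref{eqn:H}), $G(t_j)$ has a unit eigenvector $v_j$ with eigenvalue $1/b_j$.
Expanding in powers of $t$, we define formal coordinates $(t,y_1,y_2,\zeta)$ by
\[
\zeta=z-\sum_j\frac{u_jv_j}{t-t_j}.
\]
In these coordinates, put
\[
X=y_1\frac{\pa}{\pa y_1}-(\vartheta+t)y_2\frac{\pa}{\pa y_2},\qquad
X_2=h(t)y_2\frac{\pa}{\pa y_2}+\big(G(t)^{d-1}\zeta\big)\cdot\frac{\pa}{\pa\zeta},
\]
$X_{2+i}=\pa/\pa\zeta_i$ for $i=1,\dots,d$, and $f_1=t$. These satisfy the equations
in i) and ii).

We claim that they converge in the coordinates $(t,y_1,y_2,z)$. First,
$X_{2+i}=\pa/\pa z_i$. Next, since $X(u_j)=b_j(t_j-t)u_j$, we have
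\[
X(z)=-\sum_jb_ju_jv_j,\qquad
X_2(z)=G(t)^{d-1}z+\sum_ju_j\,\frac{\big(b_jh(t)-G(t)^{d-1}\big)v_j}{t-t_j}.
\]
In the last sum each numerator vanishes at $t=t_j$, and $|t_j|\le0.3$. By the
maximum principle the $j$-th quotient is $O(b_j)$ for $|t|\le1/2$. So both series
converge near $0$, which proves the claim. The linear part of $X$ is diagonal.

In the coordinates $(t,y_1,y_2,\zeta)$ the vector field $X$ is in normal form, with
$X^S=y_1\pa/\pa y_1-\vartheta y_2\pa/\pa y_2$. Therefore
\[
X^S(z)=\sum_j\frac{b_jt_j}{t-t_j}\,u_jv_j
=-\sum_j\sum_{l\ge0}b_jt_j^{-l}\,t^lu_jv_j .
\]
Fix a positive integer $K$ and take $l=Kb_j$. The monomial $t^lu_j$ has total degree
at most $(K+3)b_j$, and by (\ref{eqn:H}) its coefficient has norm at least
$(b_j^d/2)^{Kb_j}$. If $X^S$ is Gevrey of order $s$, then letting $j\to\infty$ we
get $dK\le s(K+3)$. Since $K$ is arbitrary, $s\ge d=m-2$. $\diamondsuit$

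\end{document}
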